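\documentclass[a4paper, oneside]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathtools, amsthm, amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\aQ}{\widetilde{\mathrm{Q}}}
\newcommand{\anu}{\widetilde{\nu}}
\DeclareMathOperator{\Span}{Span}
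\DeclareMathOperator{\SR}{SR}

\title[Asymptotic induced matching number of tight hypergraphs]{The asymptotic induced matching number of tight hypergraphs: all types, symmetry and codegree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the asymptotic induced matching number of the hypergraph whose edges are the strings of length $k$ and type $\lambda$, for every $k$ and every partition $\lambda$ of $k$. It equals $2^{H(\lambda/k)}$, as conjectured by Arunachalam, Vrana and Zuiddam, who settled the case $\lambda=(k/2,k/2)$ for large even $k$.

More generally, we extend Strassen's formula for tight 3-partite hypergraphs to every order. For any tight hypergraph, the asymptotic induced matching number and the asymptotic matching number differ by at most a codegree factor, and symmetry can reduce this factor. The two numbers are equal if the hypergraph is linear or has a primitive symmetry group, and we find all permutation groups that force equality. The proof iterates Coppersmith--Winograd hashing and describes, in terms of subspace arrangements, the only way in which the iteration can stop.

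As consequences we obtain the asymptotic subrank of the determinant and permanent tensors, and the optimal rate of stochastic GHZ distillation from every Dicke state.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem}
Let $k\ge2$ and write $[k]=\{1,\dots,k\}$. A \emph{$k$-graph} is a nonempty set of edges $\Phi\subseteq V_1\times\dots\times V_k$, where the parts $V_i$ are finite. An \emph{induced subgraph} is a set of the form $\Phi\cap(B_1\times\dots\times B_k)$. A \emph{matching} is a set of edges of which no two agree in any coordinate. We write $\nu(\Phi)$ for the largest size of a matching, and $\Q(\Phi)$ for the largest size of a matching that is an induced subgraph.

The Kronecker product $\Phi\boxtimes\Psi$ has an edge $((x_1,y_1),\dots,(x_k,y_k))$ for each $x\in\Phi$ and $y\in\Psi$. We abbreviate $\Phi^{\boxtimes n}$ to $\Phi^n$. Both $\Q$ and $\nu$ are supermultiplicative, so the limits
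\[
\aQ(\Phi)=\lim_{n\to\infty}\Q(\Phi^n)^{1/n},\qquad \anu(\Phi)=\lim_{n\to\infty}\nu(\Phi^n)^{1/n}
\]
exist and are suprema. The first is the \emph{asymptotic induced matching number}, or \emph{asymptotic subrank}, of $\Phi$. Clearly $\aQ(\Phi)\le\anu(\Phi)$, and the larger number is easy to compute. Namely (Lemma~\ref{lem:matching}),
\begin{equation}\label{eq:nu}
\log\anu(\Phi)=\max_P\min_{i\in[k]}H(P_i),
\end{equation}
where $P$ runs over the probability distributions on $\Phi$ and $P_i$ is the marginal on $V_i$. Logarithms and the Shannon entropy $H$ are in base 2.

A $k$-graph is \emph{tight} if there are injective maps $\alpha_i\colon V_i\to\ZZ$ with $\sum_i\alpha_i(x_i)=0$ for every edge $x$. Building on Coppersmith and Winograd \cite{CW90}, Strassen \cite{Str91} proved that $\aQ(\Phi)=\anu(\Phi)$ for every tight 3-graph. This fails for $k\ge4$: the tight 4-graph $\{(a,a,b,b):a,b\in[2]\}$ has $\aQ=1$ and $\anu=2$.

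\begin{problem}\label{prob}
For which tight $k$-graphs does Strassen's formula $\aQ(\Phi)=\anu(\Phi)$ hold, and by how much can it fail?
\end{problem}

\subsection{Result}
For a partition $\lambda=(\lambda_1,\dots,\lambda_\ell)$ of $k$, let $\Phi_\lambda\subseteq[\ell]^k$ consist of the strings in which each symbol $j$ occurs $\lambda_j$ times. This $k$-graph is tight, because all its edges have the same coordinate sum. Arunachalam, Vrana and Zuiddam \cite{AVZ20} proved that $\aQ(\Phi_{(k/2,k/2)})=2$ for all large even $k$, and checked this by computer for even $k\le2000$. Following \cite{VC15,CVZ19}, they conjectured that $\log\aQ(\Phi_\lambda)=H(\lambda/k)$ for all $\lambda$. Our first result proves this conjecture, with an error term.

\begin{theorem}\label{thm:types}
For every $k\ge2$ and every partition $\lambda$ of $k$,
\[
2^{nH(\lambda/k)-O_\lambda(\sqrt n)}\le \Q(\Phi_\lambda^n)\le 2^{nH(\lambda/k)}.
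\]
In particular, $\aQ(\Phi_\lambda)=\anu(\Phi_\lambda)=2^{H(\lambda/k)}$.
\end{theorem}

Our main result applies to all tight $k$-graphs. To state it we need some notation. For $g\in S_k$ let $\Phi^g=\{(x_{g(1)},\dots,x_{g(k)}):x\in\Phi\}$. Given a group $G\le S_k$, we call $\Phi$ \emph{$G$-symmetric} if for each $g\in G$ the $k$-graph $\Phi^g$ is isomorphic to $\Phi$, that is, equal to $\Phi$ after relabelling the vertices within each part. The trivial group is allowed and imposes no condition.

A \emph{splitting} of $G$ is a partition of $[k]$ whose classes are permuted by $G$ and which has at least two classes of size at least two. For $A\subseteq[k]$, the \emph{codegree} $\Delta_A(\Phi)$ is the largest number of edges that agree with each other in all coordinates in $A$. We put
\[
\Delta_G(\Phi)=\max_{\Pi\text{ splitting of }G}\ \min_{A\in\Pi}\Delta_A(\Phi),
\]
and $\Delta_G(\Phi)=1$ if $G$ has no splitting.

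\begin{theorem}\label{thm:main}
Every tight $G$-symmetric $k$-graph $\Phi$ satisfies
\[
\frac{\anu(\Phi)}{\Delta_G(\Phi)}\le\aQ(\Phi)\le\anu(\Phi).
\]
\end{theorem}

Both bounds can be attained when $\Delta_G(\Phi)>1$ (Example~\ref{ex:sharp}). Taking $G$ trivial gives a statement that involves no symmetry.

\begin{corollary}\label{cor:linear}
If $\Phi$ is tight and any two vertices lie in at most $\Delta$ common edges, then $\aQ(\Phi)\ge\anu(\Phi)/\Delta$. In particular, $\aQ(\Phi)=\anu(\Phi)$ for every tight $k$-graph that is \emph{linear}, meaning that distinct edges share at most one vertex.
\end{corollary}

Tight 3-graphs are linear, so this contains Strassen's theorem. We also obtain a complete list of the symmetry groups that force his formula. Recall that a permutation group is \emph{primitive} if it is transitive and preserves no nontrivial partition. Examples are the 2-transitive groups and all transitive groups of prime degree.

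\begin{theorem}\label{thm:groups}
For $G\le S_k$ the following are equivalent.
\begin{enumerate}[label=\upshape(\roman*)]
\item Every tight $G$-symmetric $k$-graph satisfies $\aQ(\Phi)=\anu(\Phi)$.
\item The group $G$ has no splitting.
\item Either $k\le3$, or $G$ is primitive, or $G$ fixes one point and is primitive on the other $k-1$.
\end{enumerate}
\end{theorem}

When $\Delta_G(\Phi)>1$ we obtain bounds only. There is a reason not to expect a general formula: already for tight 4-graphs with a transitive symmetry group, the values of $\aQ$ determine the Shannon capacity of every graph (Proposition~\ref{prop:shannon}).

\subsection{Methods}
The Coppersmith--Winograd method hashes the vertices of $\Phi^n$ to a prime field and keeps those whose hash lies in a Behrend set. This removes many edges. It also preserves the matching number up to a subexponential factor, as long as no vertex determines an unexpected linear combination $\sum_jw_jx_j$ of the vertices of the edges through it. For $\Phi_\lambda$ such combinations appear only at the very end, when a vertex determines the entire edge, so one round of hashing suffices. This follows from an entropy inequality which is in essence that of Lov\'asz and Sauermann \cite{LS19}. Our direct proof of Theorem~\ref{thm:types}, in Section~\ref{sec:types}, adapts their argument and can be read right after Section~\ref{sec:prelim}.

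In general such combinations appear earlier, and our idea is to use them. Let $U_i\subseteq\QQ^k$ be the space of combinations that the $i$th vertex almost determines. The $i$th part can hash any of these. We show that another round of hashing is possible whenever there is a linear relation among vectors of the spaces $U_i$ whose span meets each $U_i$ in at most a line. If there is none, then the $U_i$ are arranged along a tree. Unless there is only one distinct space, the leaves of the tree produce a splitting of $G$. This is where the codegree enters.

Section~\ref{sec:reduction} reduces Theorem~\ref{thm:main} to a dichotomy that describes a single round. Sections~\ref{sec:stop} and~\ref{sec:hash} treat the two cases of the dichotomy. Section~\ref{sec:sharp} contains the examples and the proof of Theorem~\ref{thm:groups}.

\subsection{Motivation and background}

\subsubsection{Earlier lower bounds}
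Christandl, Vrana and Zuiddam \cite{CVZ19} extended the hashing method to tight $k$-graphs. Their bound is a nested optimisation over distributions and sets of pairs of edges. They showed that it is optimal for $\lambda=(k-1,1)$ (see also \cite{HX17}) and for $\lambda=(2,2)$. The result of \cite{AVZ20} comes from estimating the same bound by counting and Fourier analysis over $\FF_2$. Together with Strassen's theorem for $k=3$, these are the cases of the conjecture that we know from the literature.

The closest work in technique is \cite{LS19}, which extends \cite{KSS18} and constructs multicoloured sum-free sets of optimal exponential size. It does so by finding asymptotically optimal induced matchings for the fully symmetric $k$-graph of nonnegative integer solutions to $a_1+\dots+a_k=m-1$. In another direction, Vrana and Christandl \cite{VC17} showed that the asymptotic subrank of a product of unit tensors, shared among subsets of the parties, is given by a minimum cut.

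The fact about subspace arrangements that we need (Lemma~\ref{lem:circuit}) is a version over $\QQ$ of the description of \emph{small} arrangements by Eisenbud, Green, Hulek and Popescu \cite[Section~5]{EGHP06}. We include a short elementary proof.

\subsubsection{Tensors}
Let $T$ be a nonzero tensor of order $k$ over any field, and let $\Phi$ be its support in some bases. The subrank $\Q(T)$ is the largest $r$ such that linear maps on the $k$ factors take $T$ to $\sum_{j=1}^re_j^{\otimes k}$, and $\aQ(T)=\lim_n\Q(T^{\boxtimes n})^{1/n}$. The slice rank $\SR(T)$ is the least number of terms in a decomposition of $T$ into products of a vector in one factor and a tensor in the other factors. We have
\[
\Q(\Phi)\le \Q(T)\le\SR(T)\le k\,\nu(\Phi).
\]
The first inequality comes from deleting and rescaling basis vectors, the second is Tao's lemma \cite{Tao16}, and the third holds because the vertices of a maximum matching meet every edge. Applying this to powers of $T$ gives the following.

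\begin{corollary}\label{cor:tensors}
If the support $\Phi$ of $T$ is tight and $G$-symmetric with $\Delta_G(\Phi)=1$, then
\[
\aQ(T)=\lim_{n\to\infty}\SR(T^{\boxtimes n})^{1/n}=\anu(\Phi).
\]
In particular, every tensor with support $\Phi_\lambda$ has asymptotic subrank $2^{H(\lambda/k)}$.
\end{corollary}

The case $\lambda=(1,\dots,1)$ shows that the $k\times k$ determinant and permanent, viewed as tensors of order $k$, have asymptotic subrank $k$ over every field. Over the complex numbers, the sum of the basis vectors indexed by $\Phi_\lambda$ is an unnormalised Dicke state. Thus stochastic local operations and classical communication distil GHZ states from it at the optimal rate $H(\lambda/k)$, which was the question raised in \cite{VC15}. For recent work on upper bounds for tensors of higher order we refer to \cite{BCFLN26,SDW26}.

\section{Reduction to a dichotomy}\label{sec:reduction}

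\subsection{Preliminaries}\label{sec:prelim}
We call a $k$-graph \emph{embedded} if its vertices are vectors in some $\ZZ^d$ and $x_1+\dots+x_k=0$ for every edge $x$. Every tight $k$-graph is isomorphic to an embedded one. Products and subgraphs of embedded $k$-graphs are embedded.

For $w\in\QQ^k$ we write $w\cdot x=\sum_iw_ix_i$. For a subspace $W\subseteq\QQ^k$ we write $W\cdot x$ for the linear map $w\mapsto w\cdot x$ on $W$. The standard basis of $\QQ^k$ is $e_1,\dots,e_k$, and $\one=\sum_ie_i$.

An edge of $\Phi^n$ is a sequence of $n$ edges of $\Phi$, and its \emph{type} is the empirical distribution of this sequence. We use the following standard facts \cite[Chapter~2]{CK11}, in which $P$ is a type and $X$ is a random edge with distribution $P$.
\begin{enumerate}[label=(T\arabic*)]
\item There are at most $(n+1)^{|\Phi|}$ types.
\item The number of sequences of type $P$ lies between $(n+1)^{-|\Phi|}2^{nH(P)}$ and $2^{nH(P)}$.
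\item Let $\phi,\psi$ be functions on $\Phi$, applied to sequences termwise. On the sequences of type $P$ with a given value of $\psi$, the function $\phi$ takes at most $2^{nH(\phi(X)\mid\psi(X))}$ values.
\end{enumerate}

\begin{lemma}\label{lem:matching}
Equation \eqref{eq:nu} holds for every $k$-graph.
\end{lemma}
\begin{proof}
In a matching of $\Phi^n$, the edges of type $P$ have distinct $i$th vertices, all of type $P_i$. So (T1) and (T2) give the upper bound. Conversely, let $\Gamma$ be the set of edges of type $P$, and $T_i$ the set of vertices of type $P_i$. By symmetry each vertex of $T_i$ lies in $|\Gamma|/|T_i|$ edges of $\Gamma$. A greedy choice therefore gives a matching of size at least $\min_i|T_i|/k$. Now use (T2) and the density of types.
\end{proof}

The next lemma is Behrend's construction \cite{Beh46}, in its well-known form for a weighted average.

\begin{lemma}\label{lem:behrend}
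Let $m\ge3$, let $v_1,\dots,v_{m-1}$ be positive integers, and put $v_m=-(v_1+\dots+v_{m-1})$. For every large prime $p$ there is a set $S\subseteq\FF_p$ with $|S|\ge p\,2^{-O(\sqrt{\log p})}$ such that every solution of $\sum_{j=1}^mv_js_j=0$ in $S$ has $s_1=\dots=s_m$.
\end{lemma}
\begin{proof}
Put $V=-v_m$, $d=\lceil\sqrt{\log p}\rceil$ and $K=\lfloor p^{1/d}/V\rfloor$. Some sphere about the origin contains at least $K^d/(dK^2)$ points of $\{0,\dots,K-1\}^d$. Read these points as integers in base $VK$ to obtain $S$. Both sides of $\sum_{j<m}v_js_j=Vs_m$ are smaller than $p$ and are computed without carries. Hence the equation holds for the digit vectors, and strict convexity of the ball makes them equal.
\end{proof}

\subsection{The dichotomy}
For $0<c\le1$ we measure the quality of a $k$-graph $\Psi$ by
\[
F_c(\Psi)=(1+c)\log\nu(\Psi)-c\log|\Psi|\ \le\ \log\nu(\Psi).
\]
This rewards a large matching and slightly penalises all further edges. We write $\Psi^G$ for the Kronecker product of the $\Psi^g$ over all $g\in G$.

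\begin{proposition}\label{prop:dichotomy}
For every $0<c\le1$ there is an $\eta=\eta(c,k)>0$ with the following property. Let $\Psi$ be an embedded $k$-graph, let $G\le S_k$ and $\varepsilon>0$, and put $\Omega=\Psi^G$. Then at least one of the following holds.
\begin{enumerate}[label=\upshape(\alph*)]
\item $\log\aQ(\Omega)\ge|G|\log\nu(\Psi)-\log\Delta_G(\Omega)-\varepsilon$.
\item Some power $\Omega^N$ has a nonempty induced subgraph $\Omega'$ with $F_c(\Omega')\ge N\bigl(|G|F_c(\Psi)+\eta\varepsilon\bigr)$.
\end{enumerate}
\end{proposition}

It is essential that $\eta$ does not depend on $\Psi$.

\begin{lemma}
Proposition~\ref{prop:dichotomy} implies Theorem~\ref{thm:main}.
\end{lemma}
\begin{proof}
We may assume that $\Phi$ is embedded. Fix $c$, and let $\mu$ be the supremum of $F_c(\Psi)/n$ over all $n\ge1$ and all nonempty induced subgraphs $\Psi$ of $\Phi^n$. It is at most $\log\anu(\Phi)$. Taking $\Psi=\Phi^n$ shows that
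\begin{equation}\label{eq:mu}
\mu\ge(1+c)\log\anu(\Phi)-c\log|\Phi|.
\end{equation}

Given $\delta>0$, choose $n$ and $\Psi$ with $F_c(\Psi)>n(\mu-\eta\delta)$. Since $\Phi$ is $G$-symmetric, $\Omega=\Psi^G$ is isomorphic to an induced subgraph of $\Phi^{n|G|}$. Apply Proposition~\ref{prop:dichotomy} with $\varepsilon=n|G|\delta$. Alternative (b) would give an induced subgraph $\Omega'$ of $\Phi^{Nn|G|}$ with $F_c(\Omega')>Nn|G|\mu$, which contradicts the definition of $\mu$. So (a) holds.

Each $\Delta_A$ is multiplicative and does not increase on passing to a subgraph. Hence $\Delta_G(\Omega)\le\Delta_G(\Phi)^{n|G|}$. Also $\aQ(\Omega)\le\aQ(\Phi)^{n|G|}$ and $\log\nu(\Psi)\ge F_c(\Psi)$. Dividing (a) by $n|G|$ gives
\[
\log\aQ(\Phi)\ge\mu-\eta\delta-\log\Delta_G(\Phi)-\delta.
\]
Let $\delta\to0$, insert \eqref{eq:mu}, and let $c\to0$.
\end{proof}

\subsection{Almost determined linear combinations}\label{sec:setup}
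We now begin the proof of Proposition~\ref{prop:dichotomy}. The notation introduced here stays fixed until the end of Section~\ref{sec:hash}. Put
\[
L=4k^5/c,\qquad \eta=L^{-k^2},\qquad a=|G|\log\nu(\Psi).
\]
An edge of $\Omega$ is a family $x=(x^{(g)})_{g\in G}$ of edges of $\Psi$, and its $i$th vertex is $x_i=(x^{(g)}_{g(i)})_{g\in G}$. Let $M$ be a maximum matching of $\Psi$. Then $M^G$ is a matching in $\Omega$ of size $2^a$. Let $B_i$ be its set of $i$th vertices.

Let $\cP$ be the set of distributions on $\Omega$ whose $i$th marginal is uniform on $B_i$ for every $i$. This is a nonempty rational polytope. We write $H_P$ for entropies computed with $X\sim P$, so that $H_P(X_i)=a$ for all $P\in\cP$ and all $i$.

For $N$ divisible by $2^a$, let $T_i\subseteq B_i^N$ be the set of sequences of uniform type, and put
\[
\Omega_N=\Omega^N\cap(T_1\times\dots\times T_k).
\]
This induced subgraph consists exactly of the edges of $\Omega^N$ whose type lies in $\cP$. All asymptotic notation below refers to $N\to\infty$ with the other data fixed.

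For $w\in\QQ^k$ and $\tau>0$ define
\[
D_i(w)=\max_{P\in\cP}H_P(w\cdot X\mid X_i),\qquad U_i(\tau)=\Span\{w:D_i(w)\le\tau\}.
\]
The space $U_i(\tau)$ contains $e_i$ and $\one$, and it grows with $\tau$. At the $k^2+1$ scales $\tau=\varepsilon L^{-j}$, $0\le j\le k^2$, the sum $\sum_i\dim U_i(\tau)$ is a monotone sequence of integers in $[1,k^2]$. Two consecutive terms must be equal. So we can fix $\tau$ with
\[
\eta\varepsilon\le\tau\le\varepsilon/L\qquad\text{and}\qquad U_i\coloneqq U_i(\tau)=U_i(L\tau)\quad\text{for all }i.
\]
Since $U_i$ has a basis of at most $k$ vectors with $D_i(w)\le\tau$, we obtain the gap
\begin{align}
H_P(U_i\cdot X\mid X_i)&\le k\tau&&\text{for all }P\in\cP,\label{eq:small}\\
D_i(w)&>L\tau&&\text{for all }w\notin U_i.\label{eq:large}
\end{align}
Let $\Pi$ be the partition of $[k]$ in which $i$ and $j$ lie in the same class if and only if $U_i=U_j$.

\begin{claim}\label{cl:partition}
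If $U_j\subseteq U_i$, then $U_j=U_i$. Moreover, $G$ permutes the classes of $\Pi$.
\end{claim}
\begin{proof}
Suppose that $U_j\subseteq U_i$, so that $e_j\in U_i$. Let $P\in\cP$. The marginal entropies are equal, so \eqref{eq:small} gives $H_P(X_i\mid X_j)=H_P(X_j\mid X_i)\le k\tau$. For $w\in U_i$ it follows that
\[
H_P(w\cdot X\mid X_j)\le H_P(X_i\mid X_j)+H_P(w\cdot X\mid X_i)\le2k\tau\le L\tau.
\]
Thus $w\in U_j$ by \eqref{eq:large}.

For $h\in G$ consider the bijection $\rho(x)=(x^{(gh)})_{g\in G}$ of $\Omega$. It satisfies $\rho(x)_{h(i)}=\pi(x_i)$, where $\pi$ is the permutation of coordinate blocks given by $\pi(u)_g=u_{gh}$. As $\rho$ preserves $M^G$, we have $\pi(B_i)=B_{h(i)}$, so $\rho$ permutes $\cP$. Define $hw$ by $(hw)_{h(i)}=w_i$. Then $(hw)\cdot\rho(x)=\pi(w\cdot x)$, and therefore $D_{h(i)}(hw)=D_i(w)$. Hence $U_{h(i)}=hU_i$, which proves the second assertion.
\end{proof}

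There are now two cases. Either $\Pi$ has a single class or is a splitting of $G$, or else $\Pi$ has at least two classes and at most one of them is not a singleton. We prove (a) in the first case and (b) in the second.

\section{Case: one class or a splitting}\label{sec:stop}

In this case $\Omega_N$ has few edges, and a deletion argument suffices.

\begin{lemma}\label{lem:turan}
Every $k$-graph $\Phi$ satisfies $\Q(\Phi)\ge\nu(\Phi)^2/(2|\Phi|)$.
\end{lemma}
\begin{proof}
Take a matching of size $\nu=\nu(\Phi)$ as the vertex set of an auxiliary graph. Any other edge of $\Phi$ whose vertices are all covered by the matching meets at least two of its members. For each such edge, join two of the members that it meets. Independent sets of the auxiliary graph are induced matchings of $\Phi$. The graph has at most $|\Phi|-\nu$ edges, so by Tur\'an's theorem it has an independent set of size at least $\nu^2/(\nu+2(|\Phi|-\nu))$.
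\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dichotomy} in the first case]
There is a class $A\in\Pi$ with $\Delta_A(\Omega)\le\Delta_G(\Omega)$. For a splitting this is the definition of $\Delta_G$, and for a single class we have $\Delta_{[k]}(\Omega)=1$. Fix $i\in A$ and write $X_A=(X_j)_{j\in A}$. The space $U_i$ contains $e_j$ for every $j\in A$. So by \eqref{eq:small}, every $P\in\cP$ satisfies
\[
H(P)=H_P(X_i)+H_P(X_A\mid X_i)+H_P(X\mid X_A)\le a+k\tau+\log\Delta_G(\Omega).
\]
By (T1) and (T2) we get $\log|\Omega_N|\le N(a+k\tau+\log\Delta_G(\Omega))+o(N)$. On the other hand, the sequences of edges of $M^G$ of uniform type form a matching in $\Omega_N$ of size $2^{Na-o(N)}$. Lemma~\ref{lem:turan} gives
\[
\log\aQ(\Omega)\ge a-k\tau-\log\Delta_G(\Omega).
\]
Since $k\tau\le\varepsilon$, this is (a).
\end{proof}

\section{Case: at most one class is not a singleton}\label{sec:hash}

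\subsection{Subspace arrangements}
Let $E_1,\dots,E_s$ be subspaces of $\QQ^k$. A \emph{transversal circuit} for this family is a tuple of vectors $w_1,\dots,w_m\in E_1\cup\dots\cup E_s$, with $m\ge3$, such that
\begin{itemize}
\item $w_1+\dots+w_m=0$, and $w_1,\dots,w_{m-1}$ are linearly independent;
\item the span $\Lambda$ of the $w_j$ satisfies $\dim(\Lambda\cap E_i)\le1$ for every $i$.
\end{itemize}

\begin{lemma}\label{lem:circuit}
Let $s\ge2$, and suppose that no $E_i$ contains another. If $E_i\subseteq\sum_{j\ne i}E_j$ for all $i$ with at most one exception, then there is a transversal circuit.
\end{lemma}

We first prove two claims about arbitrary families. A \emph{relation} is a tuple $(w_i)\in\prod_iE_i$ with sum zero, and its \emph{length} is its number of nonzero entries.

\begin{claim}\label{cl:relations}
If there is no transversal circuit, then every relation is a sum of relations of length at most two.
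\end{claim}
\begin{proof}
Suppose not, and take a shortest relation $w$ that is not such a sum. Then $w$ is not a linear combination of shorter relations. Let $w_1,\dots,w_m$ be its nonzero entries, so $m\ge3$, and let $\Lambda$ be their span. Put $E_0=0$ and
\[
C_j=\Bigl\{\gamma\in\QQ^m:\sum_i\gamma_iw_i\in E_j\Bigr\}\qquad(0\le j\le s).
\]
Each $C_j$ contains the all-ones vector, and $\dim C_j=\dim C_0+\dim(\Lambda\cap E_j)$. By row reduction, $C_j$ has a basis in which every vector has at least $\dim C_j-1$ zero entries.

If $\dim C_0\ge2$, then expanding the all-ones vector in this basis writes $w$ as a combination of shorter relations. So $\dim C_0=1$.

For $j\ge1$ and $\gamma\in C_j$, we get a relation from the tuple $(\gamma_iw_i)$ by subtracting $\sum_i\gamma_iw_i$ from its entry in $E_j$. This relation depends linearly on $\gamma$, and it equals $w$ for the all-ones vector. Its length is at most $m-1$ whenever $\gamma$ has two zero entries. Thus $\dim C_j\ge3$ is impossible too. It follows that $w_1,\dots,w_m$ is a transversal circuit, a contradiction.
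\end{proof}

\begin{claim}\label{cl:tree}
If there is no transversal circuit, then some tree $\cT$ with vertex set $[s]$ satisfies
\begin{equation}\label{eq:tree}
\dim\sum_iE_i\ \ge\ \sum_i\dim E_i-\sum_{ij\in\cT}\dim(E_i\cap E_j).
\end{equation}
\end{claim}
\begin{proof}
We use induction on $s+\dim\sum_iE_i$, the case $s=1$ being trivial. The \emph{intersection graph} joins $i$ and $j$ if $E_i\cap E_j\neq0$.

Suppose first that this graph is disconnected, say $[s]=I\sqcup J$ with no edge between the nonempty sets $I$ and $J$. By Claim~\ref{cl:relations}, the spaces $\sum_{i\in I}E_i$ and $\sum_{j\in J}E_j$ intersect trivially. A transversal circuit for either subfamily would therefore be one for the whole family. Apply the induction hypothesis to both subfamilies and join the two trees by any edge.

Now suppose that the graph is connected, so that all $E_i$ are nonzero. Choose a hyperplane $Z$ of $\sum_iE_i$ that contains none of the $E_i$ and none of the nonzero spaces $E_i\cap E_j$. Put $E_i'=E_i\cap Z$. A transversal circuit for the $E_i'$ spans a subspace of $Z$, so it would also be one for the $E_i$. By induction some tree $\cT$ satisfies \eqref{eq:tree} for the $E_i'$.

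An edge of $\cT$ outside the intersection graph of the $E_i$ contributes zero. Since that graph is connected, we may exchange such edges one by one for edges of the graph, and the inequality persists. After this, each of the $s$ spaces $E_i$ and each of the $s-1$ intersections along $\cT$ loses exactly one dimension on intersecting with $Z$. Hence
\[
\dim\sum_iE_i\ge1+\dim\sum_iE_i'\ge1+\sum_i(\dim E_i-1)-\sum_{ij\in\cT}\bigl(\dim(E_i\cap E_j)-1\bigr),
\]
which is \eqref{eq:tree}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:circuit}]
Suppose that there is no transversal circuit, and take $\cT$ from Claim~\ref{cl:tree}. Let $l$ be a leaf with neighbour $l'$. The reverse of \eqref{eq:tree} holds for every family and every tree, as one sees by adding the spaces one at a time along the tree. Applying it to $\cT-l$ and subtracting from \eqref{eq:tree}, we find
\[
\dim\sum_iE_i-\dim\sum_{i\ne l}E_i\ \ge\ \dim E_l-\dim(E_l\cap E_{l'})\ >\ 0.
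\]
So $E_l\not\subseteq\sum_{i\neq l}E_i$. As $\cT$ has at least two leaves, this contradicts the hypothesis.
\end{proof}

\subsection{Choice of a circuit and a distribution}
We return to the setting of Section~\ref{sec:setup}, and assume that $\Pi$ has at least two classes, at most one of which is not a singleton. Let $E_1,\dots,E_s$ be the distinct spaces among the $U_i$. By Claim~\ref{cl:partition}, none contains another. For every $i$, the sum $\sum_{j\ne i}U_j$ contains $\one$ and all $e_j$ with $j\neq i$, so it equals $\QQ^k$. Thus the space belonging to a singleton class lies in the sum of the other spaces, and Lemma~\ref{lem:circuit} applies.

We obtain a transversal circuit $w_1,\dots,w_m$ with span $\Lambda$. After scaling, the $w_j$ lie in $\ZZ^k$. For each $j$ fix an index $i_j$ with $w_j\in U_{i_j}$.

Choose a linear functional on $\Lambda$ whose values $v_1,\dots,v_{m-1}$ on the basis $w_1,\dots,w_{m-1}$ are positive integers, and which is nonzero on each of the finitely many lines $\Lambda\cap U_i$. Its value on $w_m$ is $v_m=-(v_1+\dots+v_{m-1})$. Its kernel $R$ has dimension $r=m-2\ge1$ and the integer basis
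\[
\bar w_j=v_1w_j-v_jw_1\qquad(2\le j\le m-1).
\]
By construction,
\begin{equation}\label{eq:transversal}
R\cap U_i=0\qquad\text{for every }i.
\end{equation}

The distribution that witnesses \eqref{eq:large} may depend on $w$. The next claim provides one that works for all $w$. Put $\sigma=L\tau/k^3=4k^2\tau/c$.

\begin{claim}\label{cl:P}
There is a rational $P\in\cP$ such that $H_P(w\cdot X\mid X_i)\ge\sigma$ for all $i$ and all $w\notin U_i$.
\end{claim}
\begin{proof}
Fix $i$. We choose vectors $w^1,w^2,\ldots\notin U_i$ and rational distributions $P^1,P^2,\ldots\in\cP$ for as long as possible, subject to
\[
H_{P^l}(w^l\cdot X\mid X_i)>L\tau,\qquad H_{P^j}(w^l\cdot X\mid X_i)\le L\tau/k\quad\text{for }j<l.
\]
Whenever there is a vector $w^l\notin U_i$ that satisfies the second condition, a suitable $P^l$ exists by \eqref{eq:large} and continuity.

No $w^j$ lies in the span of later vectors. Otherwise it would lie in the span of at most $k$ of them, and then $H_{P^j}(w^j\cdot X\mid X_i)\le L\tau$. So the process stops after at most $k$ steps. At that point every $w\notin U_i$ satisfies $H_{P^j}(w\cdot X\mid X_i)>L\tau/k$ for some $j$.

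Let $P$ be the average of the at most $k^2$ distributions obtained in this way for all $i$. The claim follows because conditional entropy is nonnegative and concave in the joint distribution.
\end{proof}

From now on $N$ is a large multiple of the denominators of $P$, and $\Gamma\subseteq\Omega_N$ is the set of edges of type $P$. The vertices of $\Omega^N$ are vectors in some $\ZZ^D$, with entries bounded independently of $N$.

\subsection{Removing edges}
Choose a prime $p$ with $2^{\sigma N/r}\le p\le2\cdot2^{\sigma N/r}$, and take $S\subseteq\FF_p$ from Lemma~\ref{lem:behrend} for $v=(v_1,\dots,v_m)$. For large $N$, all $v_j$ are nonzero modulo $p$. Let $f\colon\ZZ^D\to\FF_p$ be a uniformly random homomorphism. Independently, let $b\in\FF_p^m$ be uniformly random subject to $\sum_jb_j=0$. Define
\[
z_j(x)=f(w_j\cdot x)+b_j,\qquad \Xi=\{x\in\Omega_N:z_j(x)\in v_jS\text{ for all }j\in[m]\}.
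\]

\begin{claim}\label{cl:thin}
For some choice of $f$ and $b$ we have $\nu(\Xi)\ge2^{Na-o(N)}$ and $|\Xi|\le|\Omega|^N2^{-\sigma N+o(N)}$.
\end{claim}
\begin{proof}
Since $\sum_jz_j(x)=0$, an edge $x\in\Omega_N$ lies in $\Xi$ if and only if $z(x)=sv$ for some $s\in S$. For fixed $f$, the vector $z(x)$ is uniform among those with sum zero. So the event $x\in\Xi$ is independent of $f$, and its probability is
\[
\beta=|S|/p^{m-1}=2^{-\sigma N-o(N)}.
\]
If $x$ and $y$ both lie in $\Xi$, then $z(x)-z(y)$ is a multiple of $v$, and hence
\begin{equation}\label{eq:collision}
f\bigl(\bar w_j\cdot(x-y)\bigr)=0\qquad(2\le j\le m-1).
\end{equation}

Fix $x\in\Gamma$ and $i\in[k]$. Conditioning on $x\in\Xi$, we bound the expected number of $y\in\Gamma\cap\Xi$ with $y_i=x_i$. Consider the $r\times D$ integer matrix with rows $\bar w_j\cdot(x-y)$. Its columns belong to a finite set that does not depend on $N$. This has two consequences. First, for large $N$ its rank modulo $p$ equals its rank over $\QQ$. Second, there is a finite set $R_0\subseteq R\setminus\{0\}$, independent of $N$, $x$ and $y$, such that whenever the rank is less than $r$ we have $w\cdot x=w\cdot y$ for some $w\in R_0$.

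If the rank is $r$, then \eqref{eq:collision} has probability $p^{-r}\le2^{-\sigma N}$. By (T3) there are at most $2^{N(H(P)-a)}$ edges $y\in\Gamma$ with $y_i=x_i$. So those of rank $r$ contribute at most $2^{N(H(P)-a-\sigma)}$ to the expectation.

For the others we bound the probability by 1. Each $w\in R_0$ lies outside $U_i$, by \eqref{eq:transversal}. By (T3) and Claim~\ref{cl:P}, the number of $y\in\Gamma$ with $y_i=x_i$ and $w\cdot y=w\cdot x$ is at most
\[
2^{NH_P(X\mid X_i,\,w\cdot X)}=2^{N(H(P)-a-H_P(w\cdot X\mid X_i))}\le2^{N(H(P)-a-\sigma)}.
\]

Let $\deg(x)$ be the number of edges of $\Gamma\cap\Xi$ that share a vertex with $x$, including $x$ itself. We have shown that
\[
\EE[\deg(x)\mid x\in\Xi]\le k(1+|R_0|)\,2^{N(H(P)-a-\sigma)}.
\]
Order $\Gamma\cap\Xi$ at random and keep each edge that precedes all the others it meets. The result is a matching, so $\nu(\Xi)\ge\sum_{x\in\Gamma\cap\Xi}1/\deg(x)$. By Jensen's inequality and (T2),
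\[
\EE\,\nu(\Xi)\ge\frac{|\Gamma|\,\beta}{k(1+|R_0|)\,2^{N(H(P)-a-\sigma)}}=2^{Na-o(N)}.
\]

We always have $\nu(\Xi)\le|T_1|\le2^{Na}$. So $\EE\,\nu(\Xi)=\gamma2^{Na}$ with $\gamma=2^{-o(N)}$, and $\nu(\Xi)\ge\gamma2^{Na}/2$ holds with probability at least $\gamma/2$. By Markov's inequality, $|\Xi|>4\beta|\Omega|^N/\gamma$ holds with probability at most $\gamma/4$. Some outcome therefore satisfies both bounds in the claim.
\end{proof}

\subsection{Passing to an induced subgraph}
Fix $\Xi$ as in Claim~\ref{cl:thin}. It need not be induced, because the vertex $x_{i_j}$ only almost determines $w_j\cdot x$. A second, much smaller hash repairs this.

\begin{claim}\label{cl:local}
There is an induced subgraph $\Omega'$ of $\Omega^N$ with $\Omega'\subseteq\Xi$ and $\nu(\Omega')\ge2^{N(a-k^2\tau)-o(N)}$.
\end{claim}
\begin{proof}
For $j\in[m]$ and $u\in T_{i_j}$ consider the list
\[
\cL_j(u)=\{w_j\cdot x:x\in\Omega_N,\ x_{i_j}=u\}.
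\]
Every edge of $\Omega_N$ has its type in $\cP$. So (T1), (T3) and \eqref{eq:small} show that each list has at most $K=(N+1)^{|\Omega|}2^{Nk\tau}$ elements.

Choose a prime $q$ with $2mK\le q\le4mK$. Independently, choose a uniformly random homomorphism $f'\colon\ZZ^D\to\FF_q$ and a uniformly random $b'\in\FF_q^k$. Let $T_i'$ be the set of those $u\in T_i$ for which
\begin{itemize}
\item $f'(u)=b_i'$, and
\item for each $j$ with $i_j=i$, at most one $t\in\cL_j(u)$ satisfies $f'(t)=w_j\cdot b'$.
\end{itemize}
Put $\Omega'=\Xi\cap\prod_iT_i'$.

If $x\in\Omega^N\cap\prod_iT_i'$, then $f'(w_j\cdot x)=w_j\cdot b'$ by linearity. Hence $w_j\cdot x$ is the unique element of $\cL_j(x_{i_j})$ with this hash value. On these edges, therefore, the condition $z_j(x)\in v_jS$ depends only on the vertex $x_{i_j}$. This shows that $\Omega'$ is an induced subgraph of $\Omega^N$.

Now fix $x\in\Xi$. The event that $f'(x_i)=b_i'$ for all $i$ has probability $q^{-k}$ and is independent of $f'$. Given this event, $x\notin\Omega'$ only if $f'(t)=f'(w_j\cdot x)$ for some $j$ and some $t\in\cL_j(x_{i_j})$ other than $w_j\cdot x$. For large $N$ the difference of these two vectors is nonzero modulo $q$, as its entries are bounded. So the conditional probability of failure is at most $mK/q\le1/2$. In expectation, $\Omega'$ thus retains at least a fraction $q^{-k}/2=2^{-Nk^2\tau-o(N)}$ of a maximum matching of $\Xi$.
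\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dichotomy} in the second case]
Take $\Omega'$ from Claim~\ref{cl:local}. Using $|\Omega'|\le|\Xi|$ and $\log|\Omega|=|G|\log|\Psi|$, we obtain
\begin{align*}
\frac{F_c(\Omega')}{N}&\ge(1+c)(a-k^2\tau)-c\bigl(\log|\Omega|-\sigma\bigr)-o(1)\\
&=|G|F_c(\Psi)+4k^2\tau-(1+c)k^2\tau-o(1).
\end{align*}
For large $N$ this is at least $|G|F_c(\Psi)+\tau$. Since $\tau\ge\eta\varepsilon$, we have proved (b).
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Strings of a given type}\label{sec:types}

We now prove Theorem~\ref{thm:types}. Put $\Phi=\Phi_\lambda$. For every distribution $P$ on $\Phi$, the average of the marginals $P_i$ is $\lambda/k$. For the uniform distribution all marginals equal $\lambda/k$. By concavity and \eqref{eq:nu} we get $\anu(\Phi)=2^{H(\lambda/k)}$, which gives the upper bound.

Since $S_k$ has no splitting, Theorem~\ref{thm:main} already yields the value of $\aQ(\Phi)$. The argument below is independent of that theorem and gives the error term. For $k=2$ the graph $\Phi$ is itself a matching, so assume $k\ge3$. We view the edges as vectors in $\ZZ^k$, with common coordinate sum $\kappa$. Let $X$ be a uniformly random edge, and put
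\[
t=\frac{H(X)-H(\lambda/k)}{k-2}.
\]

\begin{lemma}[cf.\ \cite{LS19}]\label{lem:entropy}
If a subspace $W\subseteq\QQ^k$ contains $\one$ and some $e_i$, then $H(X\mid W\cdot X)\le t\,(k-\dim W)$.
\end{lemma}
\begin{proof}
On the subspaces containing $W_0=\Span\{\one,e_i\}$, consider the function $\phi(W)=H(W\cdot X)-t\dim W$. It takes finitely many values, and $\phi(W_0)=\phi(\QQ^k)$ by the choice of $t$. Submodularity of entropy gives
\[
\phi(W+W')+\phi(W\cap W')\le\phi(W)+\phi(W').
\]
So the minimisers of $\phi$ are closed under sums, and there is a unique largest one. It is invariant under the permutations fixing $i$. These act irreducibly on $\QQ^k/W_0$, so the largest minimiser is $W_0$ or $\QQ^k$. In both cases $\phi(W)\ge\phi(\QQ^k)$ for all $W$, which is the assertion.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:types}]
Since $\Q(\Phi^n)$ is nondecreasing in $n$, we may assume that $|\Phi|$ divides $n$. Let $\Gamma$ be the set of edges of $\Phi^n$ of uniform type. For $x,y\in\Phi^n$, the space $W(x,y)=\{w:w\cdot x=w\cdot y\}$ contains $\one$ and belongs to a finite family $\cW$ that does not depend on $n$. For $x\in\Gamma$, counting position by position shows that exactly $2^{nH(X\mid W\cdot X)}$ edges $y\in\Phi^n$ satisfy $W\cdot y=W\cdot x$.

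Let $C\ge2|\cW|$ be a large constant, and choose a prime $p$ with $C2^{tn}\le p\le2C2^{tn}$. Take $S$ from Lemma~\ref{lem:behrend} for $v=(1,\dots,1,-(k-1))\in\ZZ^k$. Choose a uniformly random homomorphism $f\colon\ZZ^n\to\FF_p$, and then a uniformly random $b\in\FF_p^k$ with $\sum_ib_i=-f(\kappa,\dots,\kappa)$. In the $i$th part, keep the vertices $u$ with $f(u)+b_i\in v_iS$.

An edge $x$ survives if and only if $(f(x_i)+b_i)_i=sv$ for some $s\in S$. This event is independent of $f$ and has probability $|S|/p^{k-1}$. Two surviving edges $x,y$ that share a vertex have the same $s$, so $f(x_j-y_j)=0$ for all $j$. The vectors $x_j-y_j$ span a space of dimension $k-\dim W(x,y)$. The same is true modulo $p$, since their minors are bounded and $C$ is large.

Condition on the survival of $x\in\Gamma$. By Lemma~\ref{lem:entropy}, the expected number of other surviving edges that meet $x$ is at most
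\[
\sum_{W\in\cW,\ W\ne\QQ^k}\bigl(2^{tn}/p\bigr)^{k-\dim W}\le|\cW|/C\le1/2.
\]
The surviving edges that meet no other surviving edge form an induced matching. Their expected number is at least
\[
\frac{|\Gamma|\,|S|}{2p^{k-1}}\ge2^{nH(X)-(k-2)tn-O(\sqrt n)}=2^{nH(\lambda/k)-O(\sqrt n)}.\qedhere
\]
\end{proof}

\section{Sharpness}\label{sec:sharp}

\begin{example}\label{ex:sharp}
Let $G$ be trivial, and let $\Phi$ be the tight 4-graph with edges
\[
((s,a),(s,a),(s,b),(s,b)),\qquad s\in[t],\quad a,b\in[\Delta].
\]
Then $\anu(\Phi)=t\Delta$ and $\Delta_G(\Phi)=\Delta$. An induced matching of $\Phi^n$ contains at most one edge for each sequence in $[t]^n$. So $\aQ(\Phi)=t$, and the lower bound of Theorem~\ref{thm:main} is attained. The upper bound is attained by $\Phi_{(2,2)}$, for which $\Delta_G=2$ when $G$ is trivial.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Theorem~\ref{thm:main} shows that (ii) implies (i).

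To see that (i) implies (ii), suppose that $G$ has a splitting. Let $A_1,\dots,A_m$ be its classes of size at least two, so $m\ge2$, and let $r$ be the number of singletons. Define $\Phi$ to have one edge for each pair $s,t\in\{0,1\}^m$. Its $i$th vertex is $(s_j,t_j)$ if $i\in A_j$, and $s$ if $\{i\}$ is a singleton class. This $k$-graph is $G$-symmetric.

It is also tight. For singletons put $\alpha_i(s)=\sum_j2^js_j$. For all but one $i\in A_j$ put $\alpha_i=C(s_j+2t_j)$, and for the remaining one put
\[
\alpha_i=-(|A_j|-1)C(s_j+2t_j)-r2^js_j.
\]
These maps sum to zero on every edge, and they are injective when $C$ is large.

The uniform distribution shows that $\anu(\Phi)\ge4$. If two edges $x,y$ of $\Phi^n$ have the same sequence of values $s_1$, then the tuple that agrees with $y$ on $A_1$ and with $x$ elsewhere is again an edge. So $x$ and $y$ cannot be distinct members of an induced matching. Hence $\aQ(\Phi)\le2$, and (i) fails.

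It remains to compare (ii) and (iii). For $k\le3$ there are no splittings, so let $k\ge4$. An invariant set of size between $2$ and $k-2$ forms a splitting together with its complement. If there is no such set, then $G$ has an orbit $O$ of size $k$ or $k-1$. If $G$ is imprimitive on $O$, a nontrivial block system, together with the fixed point if there is one, is a splitting. If $G$ is primitive on $O$, every invariant partition restricts to a trivial partition of $O$, and so has at most one class of size at least two.
\end{proof}

Finally we show what a formula for all tight $k$-graphs would have to contain. The Shannon capacity of a graph $Y$ is $\Theta(Y)=\sup_n\alpha(Y^n)^{1/n}$, where $Y^n$ is the strong power and $\alpha$ is the independence number.

\begin{proposition}\label{prop:shannon}
For every graph $Y$ with $m$ edges and every $N\ge1$ there is an explicit tight 4-graph $\Phi$, symmetric under a transitive group, such that
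\[
N\,\Theta(Y)\le\aQ(\Phi)\le N\,\Theta(Y)+2m.
\]
\end{proposition}
\begin{proof}
Let $\Psi$ be the 2-graph with both parts equal to $V(Y)\times[N]$, in which $((u,a),(u',a'))$ is an edge if $(u,a)=(u',a')$ or if $u$ and $u'$ are adjacent in $Y$. Put $\Phi=\{(x,x,y,y):(x,y)\in\Psi\}$. This 4-graph is tight and is symmetric under the stabiliser of the partition $\{\{1,2\},\{3,4\}\}$. Moreover $\Q(\Phi^n)=\Q(\Psi^n)$ for all $n$.

If $I$ is independent in $Y^n$, then the edges $(x,x)$ with $x\in I\times[N]^n$ form an induced matching of $\Psi^n$. This gives the lower bound.

For the upper bound, take an induced matching of $\Psi^n$. Sort its edges into groups according to the set $J\subseteq[n]$ of positions where $u\ne u'$, the pairs $(u,u')$ at the positions in $J$, and the values of $a$ at the positions outside $J$. Let $(x,y)$ and $(x',y')$ be distinct edges in one group. If their $V(Y)$-components were equal or adjacent at every position outside $J$, then $(x,y')$ would be an edge of $\Psi^n$, which is impossible. So a group has at most $\Theta(Y)^{n-|J|}$ members, and
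\[
\Q(\Psi^n)\le\sum_{J\subseteq[n]}(2m)^{|J|}\bigl(N\,\Theta(Y)\bigr)^{n-|J|}=\bigl(N\,\Theta(Y)+2m\bigr)^n.\qedhere
\]
\end{proof}

\end{document}
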